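\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined,algo2e]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bn}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\fast}{\mathsf{f}}
\newcommand{\slow}{\mathsf{s}}
\newcommand{\Reminder}[2]{\par\medskip\noindent\textbf{Reminder of Theorem~\ref{#1}.} \textit{#2}\par\medskip}

\newcommand{\TWeighted}{Let $k\ge1$ be an integer. For every weighted undirected graph, one can construct in $\Ot(mn^{1/k})$ time a distance oracle with $\Ot(mn^{1/k})$ space, $\Ot(n^{1/k})$ query time and, with high probability, stretch $\frac{20}{19}k+O(\sqrt k)$.}
\newcommand{\TUnweighted}{Let $k\ge1$ be an integer. For every unweighted undirected graph, one can construct in $\Ot(mn^{1/k})$ time a distance oracle with $\Ot(n^{1+1/k})$ space and $\Ot(n^{1/k})$ query time that is, with high probability, a $(\frac{20}{19}k+O(\sqrt k),\,O(k))$-approximation.}
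\newcommand{\TPairs}{Let $k\ge1$ be an integer. Suppose that we are given a weighted undirected graph, a set $S$ of $s$ vertices, and $t$ vertex pairs, each with an endpoint in $S$. In $\Ot((m+t)s^{1/k})$ time one can compute estimates for all $t$ distances that have, with high probability, stretch $\frac{20}{19}k+O(\sqrt k)$. In particular, $n$-PSP has a $(\frac{20}{19}k+O(\sqrt k))$-approximation in $\Ot(mn^{1/k})$ time.}

\title{Distance oracles and $n$-pairs shortest paths with stretch close to $k$\\ in $\Ot(mn^{1/k})$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges. In $\Ot(mn^{1/k})$ time, the algorithm of Thorup and Zwick builds a distance oracle of stretch $2k-1$. Dalirrooyfard, Jin, Vassilevska Williams and Wein [FOCS'22] asked whether the same time suffices for stretch $k$ when only $n$ distances are needed (the $n$-PSP problem), and Kadria and Roditty asked for oracles with stretch $k$ and query time about $n^{1/k}$. The best stretch known in this running time is $\frac65k+7$, due to Chechik, Lifshitz, Kadria and Roditty. We bring the leading coefficient down to $\frac{20}{19}<1.053$. Our results are:
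\begin{itemize}
\item \textbf{Weighted graphs:} an oracle with stretch $\frac{20}{19}k+O(\sqrt k)$, construction time and space $\Ot(mn^{1/k})$, and query time $\Ot(n^{1/k})$.
\item \textbf{Unweighted graphs:} the same bounds with $\Ot(n^{1+1/k})$ space at every density, if an additive error $O(k)$ is allowed.
\item \textbf{Applications for $n$-PSP:} a $(\frac{20}{19}k+O(\sqrt k))$-approximation in $\Ot(mn^{1/k})$ time, together with a source-restricted version.
\end{itemize}
We do not use the Thorup--Zwick hierarchy. We replace its levels by \emph{tilted bunches}, which are indexed by a continuous decay rate. This turns the stretch analysis into a graph-free statement about two Lipschitz functions on an interval, the \emph{two-rate lemma}. Stretch exactly $k$ remains open.
\end{abstract}

\section{Introduction}\label{S-Int}
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and non-negative real edge weights, and let $d(u,v)$ denote the distance between $u$ and $v$. An estimate $\hat d(u,v)$ is an \emph{$(\alpha,\beta)$-approximation} if $d(u,v)\le\hat d(u,v)\le\alpha d(u,v)+\beta$, and it has \emph{stretch} $\alpha$ if this holds with $\beta=0$. A \emph{distance oracle} is a data structure that returns such estimates on demand.

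Thorup and Zwick~\cite{TZ05} construct in $\Ot(mn^{1/k})$ time\footnote{$\Ot$ hides factors polylogarithmic in $n$. We may assume that $k=O(\log n)$, so it also hides factors polynomial in $k$.} an oracle with stretch $2k-1$, space $O(kn^{1+1/k})$ and query time $O(k)$. Under the Erd\H{o}s girth conjecture this space is needed for dense graphs. That argument gives nothing beyond $\Omega(m)$ space, so in sparse graphs a slower query might buy a much smaller stretch for the same construction time.

\subsection{Distance oracles with $\Ot(mn^{1/k})$ construction time}
Agarwal, Godfrey and Har-Peled~\cite{AGH11} started the study of this regime. Kadria and Roditty~\cite{KR25} gave an oracle with $\Ot(m+n^{1+1/k})$ space and $\Ot(\frac mn n^{1/k})$ query time whose stretch is $2k-3$ with construction time $\Ot(mn^{1/k})$, or $2k-5$ with construction time $\Ot(mn^{3/k})$. They asked for which $k$ this space and query time allow stretch $k$. For the offline problem discussed in Section~\ref{S-Int-PSP}, Dalirrooyfard, Jin, Vassilevska Williams and Wein~\cite{DJVW22} asked for stretch $k$ in about the Thorup--Zwick running time. In sparse graphs, a solution to the following problem would answer both questions.

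\begin{problem}\label{Plm}
Can an oracle with stretch $k$ and query time $\Ot(n^{1/k})$ be constructed in $\Ot(mn^{1/k})$ time?
\end{problem}

Chechik, Lifshitz, Kadria and Roditty~\cite{CLKR26} recently obtained the first leading coefficient below $2$ for Problem~\ref{Plm}, namely stretch $\frac65k+7$. Our main result removes almost three quarters of the remaining gap between the coefficients $\frac65$ and $1$.

\begin{theorem}[Section~\ref{S-Weighted}]\label{T-Weighted}
\TWeighted
\end{theorem}

In unweighted graphs, an additive error makes the space independent of $m$. The previous bound with the resources of the next theorem was a $(\frac65k+O(1),O(k))$-approximation~\cite{CLKR26}.

\begin{theorem}[Section~\ref{S-Unweighted}]\label{T-Unweighted}
\TUnweighted
\end{theorem}

These theorems stop short of solving Problem~\ref{Plm}, by the factor $\frac{20}{19}$ and the term $O(\sqrt k)$. Because of that term, they improve on~\cite{CLKR26} only when $k$ exceeds an absolute constant. Table~\ref{tab} compares the bounds.

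There is some evidence that $k$ is the right target. Under a constant-degree form of the girth conjecture, Kadria and Roditty~\cite{KR26} show that ``two-hop pivot-based'' oracles with $\Ot(m^{1+1/k})$ space have stretch at least $k-1$. This is a restricted model, and we do not claim that our oracle belongs to it. For general algorithms, lower bounds of about $k/2$ were derived from the 3SUM hypothesis~\cite{ABF23,JX23}, which has since been refuted~\cite{AW26}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Graphs & Construction & Space & Query & Approximation & Ref.\\ \hline\hline
weighted & $\Ot(mn^{1/k})$ & $\Ot(n^{1+1/k})$ & $O(k)$ & $2k-1$ & \cite{TZ05}\\ \hline
weighted & $\Ot(mn^{1/k})$ & $\Ot(m+n^{1+1/k})$ & $\Ot(\frac mn n^{1/k})$ & $2k-3$ & \cite{KR25}\\ \hline
weighted & $\Ot(mn^{3/k})$ & $\Ot(m+n^{1+1/k})$ & $\Ot(\frac mn n^{1/k})$ & $2k-5$ & \cite{KR25}\\ \hline
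weighted & $\Ot(mn^{1/k})$ & $\Ot(mn^{1/k})$ & $\Ot(n^{1/k})$ & $\frac65k+7$ & \cite{CLKR26}\\ \hline
weighted & $\Ot(mn^{1/k})$ & $\Ot(mn^{1/k})$ & $\Ot(n^{1/k})$ & $\frac{20}{19}k+O(\sqrt k)$ & Th.~\ref{T-Weighted}\\ \hline\hline
unweighted & $\Ot(mn^{1/k})$ & $\Ot(n^{1+1/k})$ & $\Ot(n^{1/k})$ & $(\frac65k+O(1),O(k))$ & \cite{CLKR26}\\ \hline
unweighted & $\Ot(mn^{1/k})$ & $\Ot(n^{1+1/k})$ & $\Ot(n^{1/k})$ & $(\frac{20}{19}k+O(\sqrt k),O(k))$ & Th.~\ref{T-Unweighted}\\ \hline
\end{tabular}
\caption{Previous and new distance oracles.}\label{tab}
\end{table}

\subsection{Applications for $n$-PSP}\label{S-Int-PSP}
In the \emph{$n$-pairs shortest paths} problem ($n$-PSP), $O(n)$ vertex pairs are given with the graph, and only their distances are required. In $\Ot(mn^{1/k})$ time, the leading term of the approximation went from $2k-2$~\cite{DJVW22} to $2k-3$~\cite{CHL25} and then to $\frac65k$~\cite{CLKR26}. With an extra $\Ot(n^{1+2/k})$ time, which dominates in sparse graphs, it went in unweighted graphs from about $\frac43k$~\cite{CHL25,KRV26} to $k$~\cite{CLKR26}. We prove:

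\begin{theorem}[Section~\ref{S-Apps}]\label{T-Pairs}
\TPairs
\end{theorem}

The previous stretch for the source-restricted problem in this time was $\frac65k+11$~\cite{CLKR26}.

\paragraph{Techniques and their origins.}
The outer shape of our oracle comes from the $n$-PSP algorithms of Chechik, Hoch and Lifshitz~\cite{CHL25} and of Kadria, Roditty and Vassilevska Williams~\cite{KRV26}. In the form given in~\cite{KRV26}, every vertex records all pairs from its bunch in a common table, and a query looks up all pairs formed from the bunches of its two endpoints. The closest earlier result is~\cite{CLKR26}, whose estimates are also three-hop walks, and whose analysis relates different levels of the Thorup--Zwick hierarchy. Following a shortest path as far as a bunch reaches is the idea behind the borderline vertices of~\cite{KR25}.

We change two things. First, we define bunches by randomly shifted distances, a variant of the random-shift clustering of~\cite{LS93,MPX13} that uses exponential ranks as in~\cite{Coh97}. We do so for many decay rates at once. Second, we keep a pair only if the \emph{product} of its two ranks is $O(n^{1/k})$. The main new ingredient is the analysis: we pair complementary rates (Section~\ref{S-Tilted}) and prove the two-rate lemma (Section~\ref{S-Two}).

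\medskip
Section~\ref{S-Prel} fixes notation and Section~\ref{S-Over} gives an overview. Sections~\ref{S-Tilted} and~\ref{S-Two} develop the two tools. Section~\ref{S-Oracle} builds the oracles, and Section~\ref{S-Apps} derives the application.

\section{Preliminaries}\label{S-Prel}
We work throughout with a set $S\subseteq V$ of \emph{centers}, and we consider queries $(u,v)$ with $u\in S$. Theorems~\ref{T-Weighted} and~\ref{T-Unweighted} are the case $S=V$. Let $s\ge\max(|S|,3)$ and put
\[
D=s^{1/k}.
\]
We assume that $n\ge4$ and $k\le\ln s$, so $D\ge e$. If $k>\ln s$ we use $\lfloor\ln s\rfloor$ in place of $k$, which gives $D\le e^2$ and a smaller stretch. We use unit-cost arithmetic on reals. Our estimates never fall below the true distance, and ``with high probability'' means that the upper bounds hold for all pairs simultaneously with probability $1-1/\mathrm{poly}(n)$.

Some auxiliary graphs will be disconnected. Sums and lists of centers at a vertex $x$ always range over the centers in the component of $x$.

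The first lemma is folklore (see~\cite{Har16}).

\begin{lemma}\label{L-Dijkstra}
Let the edge weights be positive, and give every center $c$ a real shift $\delta_c$. For an integer $K\ge1$, one can compute in $\Ot(K(m+n))$ time, for every vertex $x$, the $K$ centers with the smallest values $\delta_c+d(c,x)$, in order and with their distances from $x$.
\end{lemma}
\begin{proof}
Break ties by center identifier. Suppose that $c$ is among the first $K$ centers of $x$, and that $x'$ lies on a shortest path from $c$ to $x$. Every center that precedes $c$ at $x'$ also precedes it at $x$, so $c$ is among the first $K$ centers of $x'$. It therefore suffices to run Dijkstra's algorithm on (vertex, center) pairs, starting from the pairs $(c,c)$ with values $\delta_c$, where each vertex accepts and forwards only the first $K$ distinct centers extracted for it. Every edge is relaxed at most $2K$ times.
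\end{proof}

We also use the two-dimensional intermediate value theorem.

\begin{lemma}[Poincar\'e--Miranda, see~\cite{Kul97}]\label{L-PM}
Let $f,g$ be continuous real functions on a closed rectangle. Suppose that $f\le1$ on one vertical side and $f\ge1$ on the other, and that $g\le1$ on one horizontal side and $g\ge1$ on the other. Then $f=g=1$ at some point of the rectangle.
\end{lemma}

\section{Technical overview}\label{S-Over}
In this section we ignore lower-order terms, take $S=V$, and scale the weights so that $d(u,v)=1$. Thus $D=n^{1/k}$, and we can afford $\Ot(D)$ work per edge and per query.

\subsection{Tilted bunches [Section~\ref{S-Tilted}]}
Fix a \emph{rate} $\beta$. Each vertex $x$ ranks the centers at random, favoring $c$ in proportion to $D^{-\beta d(x,c)}$, and all vertices use the same randomness. The first center of $x$ is its \emph{pivot}. Let $z_\beta(x)=\log_D\sum_cD^{-\beta d(x,c)}$. The rank of the pivot of $x$ at another vertex $y$ is at most about $D^{\lambda}$, where
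\[
\lambda=\beta d(x,y)+z_\beta(y)-z_\beta(x).
\]
We call $\lambda$ the \emph{loss} from $x$ to $y$. The only property of $z_\beta$ along a path that we use is that it is $\beta$-Lipschitz.

Let $x,\tau,y$ appear in this order on a shortest path from $u$ to $v$. Let $c$ be a pivot of $x$ and $c'$ a pivot of $y$, possibly for different rates. If the losses from $x$ and from $y$ to $\tau$ sum to at most $1$, then $\tau$ can afford to record the pair $(c,c')$. If the losses from $x$ to $u$ and from $y$ to $v$ sum to at most $1$, then the query can afford to look this pair up. When both hold, we find the walk $u\to c\to\tau\to c'\to v$, of length at most $1+2d(x,c)+2d(y,c')$.

\subsection{The two-rate lemma [Section~\ref{S-Two}]}
With both rates equal to $2$, suitable points always exist. The losses of the path in its two directions sum to $4$, so we may assume that the loss from $v$ to $u$ is at most $2$. Take $y=v$ and let $x=\tau$ halve this loss. However, a pivot of rate $2$ may be at distance $k/2$, so this gives only stretch $2k$.

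A larger rate has closer pivots but larger losses. The expected distance to the pivot is $-\partial z_\beta/\partial\beta$, and its integral over all $\beta\ge0$ is at most $k$. By averaging, for every $\sigma$ there are rates $\beta\ge\rho$ with $\beta+\rho=\sigma$ whose pivot distances sum to at most $2k/\sigma$. If suitable points exist for these rates, then the stretch is $4k/\sigma$.

The difficulty is that $z_\beta$ and $z_\rho$ may behave in unrelated ways along the path. The two-rate lemma shows that suitable points exist for \emph{every} pair of Lipschitz functions when $\sigma=\frac{19}5$. Its proof uses Lemma~\ref{L-PM} to find points $x,y$ that exhaust the query budget for both ways of assigning the rates to the two sides.

\section{New technique: tilted bunches}\label{S-Tilted}
Fix a scale $\Delta>0$. For a rate $\beta\ge0$, let
\[
Z_\beta(x)=\sum_{c\in S}D^{-\beta d(x,c)/\Delta},\qquad z_\beta(x)=\log_DZ_\beta(x).
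\]
All vertices considered in this section lie in one component, which contains a center. By the triangle inequality,
\begin{equation}\label{E-Lip}
|z_\beta(x)-z_\beta(y)|\le\beta d(x,y)/\Delta .
\end{equation}
Hence the \emph{loss} $\lambda_\beta(x\to y)=\beta d(x,y)/\Delta+z_\beta(y)-z_\beta(x)$ is non-negative.

Draw independent exponential variables $\xi_c$ of mean $1$, one for each center. For $\beta>0$ let
\[
\key_{\beta,x}(c)=\xi_c\cdot D^{\beta d(x,c)/\Delta}.
\]
The \emph{$\beta$-list} of $x$ is the list of centers in increasing order of these keys, and its first element is the \emph{pivot} $p_\beta(x)$. This is the order of Lemma~\ref{L-Dijkstra} for the shifts $\delta_c=(\Delta/\beta)\log_D\xi_c$.

The keys at $x$ are independent exponential variables with parameters $D^{-\beta d(x,c)/\Delta}$. So their minimum is exponential with parameter $Z_\beta(x)$, and $p_\beta(x)=c$ with probability $D^{-\beta d(x,c)/\Delta}/Z_\beta(x)$. We first bound the position of a pivot in the list of another vertex.

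\begin{lemma}\label{L-Rank}
For any two vertices $x,y$, with probability at least $9/10$ the position of $p_\beta(x)$ in the $\beta$-list of $y$ is at most $60\,D^{\lambda_\beta(x\to y)}$.
\end{lemma}
\begin{proof}
With probability $1-e^{-3}$, the smallest key at $x$ is at most $3/Z_\beta(x)$. In that case the triangle inequality gives $\key_{\beta,y}(p_\beta(x))\le h$, where $h=3D^{\beta d(x,y)/\Delta}/Z_\beta(x)$. The expected number of centers with key at most $h$ at $y$ is at most $hZ_\beta(y)=3D^{\lambda_\beta(x\to y)}$. By Markov's inequality, this number exceeds $60D^{\lambda_\beta(x\to y)}$ with probability at most $1/20$. Finally, $e^{-3}+1/20<1/10$.
\end{proof}

We use the rates $\eta,2\eta,\dots,N\eta$, where
\[
N=\lceil\sqrt k\rceil,\qquad \eta=\frac{19}{5(N+1)} .
\]
All of them are smaller than $4$. For a fixed $u\in S$ and each such rate $\beta$, define
\[
g_\beta=z_{\beta-\eta}(u)-z_\beta(u),\qquad r_\beta=(g_\beta+11)/\eta .
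\]
The next lemma shows that $r_\beta\Delta$ bounds the pivot distance of every vertex near $u$.

\begin{lemma}\label{L-Radius}
If $d(u,x)\le\Delta$, then $d(x,p_\beta(x))\le r_\beta\Delta$ with probability at least $19/20$.
\end{lemma}
\begin{proof}
If $d(x,c)>r_\beta\Delta$, then $D^{-\beta d(x,c)/\Delta}\le D^{-\eta r_\beta}D^{-(\beta-\eta)d(x,c)/\Delta}$. Summing over these centers, the failure probability is at most $D^{-\eta r_\beta}Z_{\beta-\eta}(x)/Z_\beta(x)$. By~\eqref{E-Lip}, $z_{\beta-\eta}(x)-z_\beta(x)\le g_\beta+8$. So the failure probability is at most $D^{-3}\le e^{-3}<1/20$.
\end{proof}

Next, we choose two complementary rates whose pivots are close.

\begin{lemma}\label{L-Rates}
For every $u\in S$ there are rates $\beta\ge\rho$ in $\{\eta,\dots,N\eta\}$ such that $\beta+\rho=\frac{19}5$, $r_\beta\le r_\rho$, and $1+2(r_\beta+r_\rho)\le\alpha_k$, where
\[
\alpha_k=1+\tfrac{20}{19}k\left(1+\tfrac1N\right)+\tfrac{220}{19}(N+1)=\tfrac{20}{19}k+O(\sqrt k).
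\]
\end{lemma}
\begin{proof}
We have $z_0(u)\le\log_Ds=k$, and $z_{N\eta}(u)\ge0$ because $u$ is a center. Hence $\sum_{j=1}^Ng_{j\eta}\le k$, and some $j$ satisfies $g_{j\eta}+g_{(N+1-j)\eta}\le2k/N$. Let $\beta$ be the larger and $\rho$ the smaller of these two rates. Their sum is $(N+1)\eta=\frac{19}5$. As a function of the rate, $z_\beta(u)$ is the logarithm of a sum of exponentials, and hence convex. Therefore $g_\beta\le g_\rho$ and $r_\beta\le r_\rho$. Finally, $2(r_\beta+r_\rho)\le\frac{10(N+1)}{19}\left(\frac{2k}N+22\right)=\alpha_k-1$.
\end{proof}

\section{New technique: the two-rate lemma}\label{S-Two}
This section involves no graph. The subscripts $\fast$ and $\slow$ stand for the fast and the slow rate.

\begin{lemma}[Two-rate lemma]\label{L-Two}
Let $\beta\ge\rho>0$ with $\beta+\rho\le\frac{19}5$. Let $\zeta_\fast,\zeta_\slow\colon[0,1]\to\RR$ be $\beta$-Lipschitz and $\rho$-Lipschitz, respectively, and put
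\[
\lambda_\fast(x\to y)=\beta|x-y|+\zeta_\fast(y)-\zeta_\fast(x),\qquad
\lambda_\slow(x\to y)=\rho|x-y|+\zeta_\slow(y)-\zeta_\slow(x).
\]
Then there are $0\le x\le\tau\le y\le1$ and $X,Y\in\{\fast,\slow\}$, not both equal to $\slow$, such that
\[
\lambda_X(x\to0)+\lambda_Y(y\to1)\le1\qquad\text{and}\qquad\lambda_X(x\to\tau)+\lambda_Y(y\to\tau)\le1 .
\]
\end{lemma}

We assume that the conclusion fails, and show that $\beta+\rho>\frac{19}5$.

\subsection{Toolbox}
For $x\le y$, name the four losses of the interval $[x,y]$:
\[
a[x,y]=\lambda_\fast(y\to x),\quad b[x,y]=\lambda_\fast(x\to y),\quad
A[x,y]=\lambda_\slow(y\to x),\quad B[x,y]=\lambda_\slow(x\to y).
\]
Each is non-negative, continuous in the endpoints, and additive over adjacent intervals. Let $\kappa=\beta/\rho$, $\ell[x,y]=2\rho(y-x)$ and $T=\ell[0,1]$. Then
\[
A+B=\ell,\qquad a+b=\kappa\ell,\qquad \beta+\rho=\tfrac12(1+\kappa)T .
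\]
Our assumption says that for all $x\le\tau\le y$,
\begin{align}
a[0,x]+B[y,1]\le1&\ \Longrightarrow\ b[x,\tau]+A[\tau,y]>1,\tag{I}\label{I}\\
A[0,x]+b[y,1]\le1&\ \Longrightarrow\ B[x,\tau]+a[\tau,y]>1,\tag{I$^*$}\label{Is}\\
a[0,x]+b[y,1]\le1&\ \Longrightarrow\ b[x,\tau]+a[\tau,y]>1.\tag{II}\label{II}
\end{align}
Reflecting $[0,1]$ exchanges $a$ with $b$, $A$ with $B$, and \eqref{I} with \eqref{Is}, and it preserves \eqref{II}.

Taking $x=0$, $y=1$ and $\tau\in\{0,1\}$ shows that all four losses of $[0,1]$ exceed $1$. So we can fix points $\theta,\theta^*,\varphi,\varphi^*$ with
\[
a[0,\theta]=b[\theta^*,1]=A[0,\varphi]=B[\varphi^*,1]=1 .
\]
We let one side use the whole budget, that is, we take $(x,y)$ to be $(\theta,1)$, $(0,\theta^*)$, $(0,\varphi^*)$ or $(\varphi,1)$. This gives
\begin{align}
b[\theta,\tau]+A[\tau,1]&>1&&\text{for }\tau\ge\theta,\tag{P}\label{P}\\
B[0,\tau]+a[\tau,\theta^*]&>1&&\text{for }\tau\le\theta^*,\tag{P$^*$}\label{Ps}\\
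b[0,\tau]+A[\tau,\varphi^*]&>1&&\text{for }\tau\le\varphi^*,\tag{Q}\label{Q}\\
B[\varphi,\tau]+a[\tau,1]&>1&&\text{for }\tau\ge\varphi,\tag{Q$^*$}\label{Qs}\\
b[\theta,\tau]+a[\tau,1]&>1&&\text{for }\tau\ge\theta,\tag{R}\label{R}\\
b[0,\tau]+a[\tau,\theta^*]&>1&&\text{for }\tau\le\theta^*.\tag{R$^*$}\label{Rs}
\end{align}
At $\tau=0$, \eqref{Q} and \eqref{Rs} give $\varphi<\varphi^*$ and $\theta<\theta^*$. From \eqref{R} at $\theta$ and \eqref{Rs} at $\theta^*$ we get $a[0,1]>2$ and $b[0,1]>2$, so $\beta>2$. Hence $\rho<2$, and
\[
\kappa>1,\qquad T<4 .
\]
From \eqref{P} at $\theta$ and \eqref{Ps} at $\theta^*$ we get
\begin{equation}\label{E-AB}
A[\theta,1]>1,\qquad B[0,\theta^*]>1 .
\end{equation}
We divide the rest of the proof into two cases, according to which rate reaches farther from the endpoints.

\subsection{The slow rate reaches at least as far on both sides}
Suppose that $\theta\le\varphi<\varphi^*\le\theta^*$. Let
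\[
W=\ell[0,\theta]+\ell[\theta^*,1],\qquad J=A[\theta,\varphi]+B[\varphi^*,\theta^*],\qquad M=\ell[\varphi,\varphi^*].
\]
Then $W+J+M\le T$. Since $A[\theta,1]=A[0,1]-1+A[\theta,\varphi]$, and symmetrically for $B[0,\theta^*]$,
\begin{equation}\label{E-Sum}
A[\theta,1]+B[0,\theta^*]=T+J-2 .
\end{equation}
With \eqref{E-AB}, this gives
\begin{equation}\label{E-1}
T+J>4 .
\end{equation}
Add \eqref{Q} at $\theta$ to \eqref{Qs} at $\theta^*$, using $b[0,\theta]=\kappa\ell[0,\theta]-1$ and $a[\theta^*,1]=\kappa\ell[\theta^*,1]-1$. The result is $\kappa W+J+M>4$, and therefore
\begin{equation}\label{E-2}
T+(\kappa-1)W>4 .
\end{equation}

Next, we split the budget between the two sides. On the rectangle of points $(x,y)\in[0,\theta]\times[\theta^*,1]$, the function $a[0,x]+B[y,1]$ is at most $1$ when $x=0$, because $y\ge\varphi^*$, and at least $1$ when $x=\theta$. The function $A[0,x]+b[y,1]$ is at most $1$ when $y=1$, because $x\le\varphi$, and at least $1$ when $y=\theta^*$. By Lemma~\ref{L-PM} there are $x\le\theta$ and $y\ge\theta^*$ with
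\begin{equation}\label{E-Bal}
a[0,x]+B[y,1]=A[0,x]+b[y,1]=1 .
\end{equation}
Let $U=\ell[0,x]+\ell[y,1]$. We bound $U$ from both sides. Inequalities \eqref{Q} at $x$ and \eqref{Qs} at $y$ can be rewritten as
\[
\kappa\ell[0,x]+A[\varphi,\varphi^*]>a[0,x]+A[0,x],\qquad
\kappa\ell[y,1]+B[\varphi,\varphi^*]>b[y,1]+B[y,1].
\]
By \eqref{E-Bal}, their sum is
\begin{equation}\label{E-3}
\kappa U+M>2 .
\end{equation}
Now apply \eqref{I} to $x\le\theta\le y$. We have $b[x,\theta]=\kappa\ell[0,\theta]-\kappa\ell[0,x]-1+a[0,x]$ and $A[\theta,y]=A[\theta,1]-\ell[y,1]+B[y,1]$. Using \eqref{E-Bal}, we obtain the first inequality below. The second is its reflection, obtained from \eqref{Is} for $x\le\theta^*\le y$:
\[
\kappa\ell[0,\theta]+A[\theta,1]-\kappa\ell[0,x]-\ell[y,1]>1,\qquad
\kappa\ell[\theta^*,1]+B[0,\theta^*]-\kappa\ell[y,1]-\ell[0,x]>1 .
\]
By \eqref{E-Sum}, their sum is
\begin{equation}\label{E-4}
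\kappa W+T+J-4>(1+\kappa)U .
\end{equation}
Add $\kappa$ times \eqref{E-4} to $1+\kappa$ times \eqref{E-3}, and substitute $M\le T-W-J$. This gives $(\kappa^2-\kappa-1)W+(2\kappa+1)T-J>6\kappa+2$. Adding \eqref{E-1},
\begin{equation}\label{E-5}
(\kappa^2-\kappa-1)W+(2\kappa+2)T>6\kappa+6 .
\end{equation}

If $\kappa^2-\kappa-1\le0$, substitute $W>(4-T)/(\kappa-1)$ from \eqref{E-2} into \eqref{E-5}. We get $(\kappa^2+\kappa-1)T>2(\kappa^2+2\kappa-1)$, so
\[
\beta+\rho>\frac{(1+\kappa)(\kappa^2+2\kappa-1)}{\kappa^2+\kappa-1}
=\frac{19}5+\frac{5\kappa^3-4\kappa^2-14\kappa+14}{5(\kappa^2+\kappa-1)} .
\]
With $\varepsilon=\kappa-1>0$, the last numerator equals
\[
5\varepsilon^3+11\varepsilon^2-7\varepsilon+1=5\varepsilon\left(\varepsilon-\tfrac14\right)^2+\left(\tfrac{27}2\varepsilon^2-\tfrac{117}{16}\varepsilon+1\right).
\]
This is positive because $(117/16)^2<54$. Hence $\beta+\rho>\frac{19}5$.

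If $\kappa^2-\kappa-1>0$, then $\kappa>\frac85$. By \eqref{E-1} we have $W\le T-J<2T-4$, and \eqref{E-5} gives $T>2+1/\kappa+1/\kappa^2$. Thus $\beta+\rho>\kappa+\frac32+\frac1\kappa+\frac1{2\kappa^2}$. The right-hand side is increasing for $\kappa\ge\frac85$ and exceeds $3.9$ at $\kappa=\frac85$, so again $\beta+\rho>\frac{19}5$.

\subsection{The fast rate reaches farther on one side}
By symmetry we may now assume that $\varphi<\theta$. Then $A[0,\theta]\ge1$, and \eqref{E-AB} gives $A[0,1]>2$. Since $B[0,1]>1$, we have $T>3$. If $\theta^*<\varphi^*$, the reflected argument gives $B[0,1]>2$, contradicting $T<4$. So $\varphi^*\le\theta^*$.

Write $\ell_1=\ell[0,\theta]$, $\ell_2=\ell[\theta,\theta^*]$ and $\ell_3=\ell[\theta^*,1]$, so that $T=\ell_1+\ell_2+\ell_3$. Note that $a[\theta^*,1]=\kappa\ell_3-1$ and $B[0,\theta]\le\ell_1-1$. Applying \eqref{R} at $\theta$ and at $\theta^*$, and then \eqref{Ps} at $\theta$ and at $\theta^*$, gives
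\begin{align}
a[\theta,\theta^*]+\kappa\ell_3&>2,\label{E-6}\\
b[\theta,\theta^*]+\kappa\ell_3&>2,\label{E-7}\\
a[\theta,\theta^*]+\ell_1&>2,\label{E-8}\\
B[\theta,\theta^*]+\ell_1&>2.\label{E-9}
\end{align}

Suppose first that $\theta\le\varphi^*$. Since $\varphi^*\le\theta^*$, \eqref{Q} at $\theta$ implies $\kappa\ell_1+A[\theta,\theta^*]>2$. Adding \eqref{E-9} gives $(1+\kappa)\ell_1+\ell_2>4$. The sum of \eqref{E-6} and \eqref{E-7} gives $2T-2\ell_1-\ell_2=\ell_2+2\ell_3>4/\kappa$. Together,
\[
2T+(\kappa-1)\ell_1>4+4/\kappa .
\]
Moreover, $T-\ell_1=A[\theta,1]+B[\theta,1]>2$, by \eqref{E-AB} and $\theta\le\varphi^*$. Substituting $\ell_1<T-2$, we obtain
\[
\beta+\rho=\tfrac12(1+\kappa)T>1+\kappa+2/\kappa\ge1+2\sqrt2>\tfrac{19}5 .
\]

Suppose finally that $\varphi^*<\theta$. By \eqref{Q} at $\varphi^*$ we have $b[0,\theta]\ge b[0,\varphi^*]>1$, so $\kappa\ell_1>2$. The sum of \eqref{E-7} and \eqref{E-8} is $\ell_1+\kappa\ell_2+\kappa\ell_3>4$. Hence $\kappa T>4+(\kappa-1)\ell_1>6-2/\kappa$, and
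\[
\beta+\rho>\frac{(1+\kappa)(3\kappa-1)}{\kappa^2}=4-\left(1-\frac1\kappa\right)^2 .
\]
For $\kappa\le\frac53$ this is at least $3.84$. For $\kappa>\frac53$, the bound $T>3$ already gives $\beta+\rho>4$.

Every case contradicts $\beta+\rho\le\frac{19}5$, which proves Lemma~\ref{L-Two}.\qed

\section{The distance oracles}\label{S-Oracle}
We first build a structure for one distance scale, and then combine the scales.

\subsection{An oracle for a single scale}\label{S-Single}
Let the edge weights lie in $(0,w]$, and fix a scale $\Delta$. Let $K=\lceil3600D\rceil$. Let $R=\Theta(\log n)$ be a number of repetitions, where $n$ is the size of the original input graph even when the structure is applied to an auxiliary graph.

\subsubsection{Storage.}
We repeat the following $R$ times independently. We draw the variables $\xi_c$, and for each of the $N$ rates $\beta$ we compute the first $K$ entries of the $\beta$-list of every vertex.

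The \emph{bunch} $\Bn(x)$ is the union of the $NR$ lists computed for $x$. The \emph{rank} $\rk_x(c)$ of $c\in\Bn(x)$ is its earliest position in any of these lists. We store $\Bn(x)$ sorted by rank, with the distances $d(x,c)$. We also store, in a search tree, the finite entries of the table
\[
H(c,c')=\min\bigl\{d(c,\tau)+d(\tau,c')\ :\ \tau\in V,\ \ c,c'\in\Bn(\tau),\ \ \rk_\tau(c)\cdot\rk_\tau(c')\le K\bigr\}.
\]

\subsubsection{Query algorithm.}
Given $u$ and $v$, the query looks up every pair from $\Bn(u)\times\Bn(v)$ whose ranks have product at most $K$. See Algorithm~\ref{A-Query}. A finite output is the length of a walk from $u$ to $v$, so $\hat d_\Delta(u,v)\ge d(u,v)$.

\begin{algorithm2e}[t]
\caption{$\texttt{Query}_\Delta(u,v)$}\label{A-Query}
$\hat d_\Delta(u,v)\gets\infty$\\
\ForEach{$c\in\Bn(u)$ and $c'\in\Bn(v)$ with $\rk_u(c)\cdot\rk_v(c')\le K$}{
$\hat d_\Delta(u,v)\gets\min\bigl(\hat d_\Delta(u,v),\ d(u,c)+H(c,c')+d(c',v)\bigr)$
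}
\Return $\hat d_\Delta(u,v)$
\end{algorithm2e}

\begin{lemma}\label{L-Cost}
The structure is built in $\Ot((m+n)D)$ time, occupies $\Ot(nD)$ space, and answers a query in $\Ot(D)$ time.
\end{lemma}
\begin{proof}
The lists take $NR=\Ot(1)$ applications of Lemma~\ref{L-Dijkstra}. A bunch has at most $NR$ centers of each rank, and at most $K(1+\ln K)$ pairs of positive integers have product at most $K$. So any two bunches determine $\Ot(D)$ pairs with rank product at most $K$. Since bunches are sorted by rank, these pairs can be listed in $\Ot(D)$ time. This bounds both the contribution of one vertex to $H$ and the cost of a query.
\end{proof}

\begin{lemma}\label{L-Stretch}
Let $u\in S$ and $v\in V$ satisfy $0<d(u,v)\le\Delta-32w$. With probability at least $1-2^{-R}$, we have $\hat d_\Delta(u,v)\le\alpha_k\Delta$.
\end{lemma}
\begin{proof}
Let $d=d(u,v)$, let $P$ be a shortest path from $u$ to $v$, and let $\beta\ge\rho$ be the rates given by Lemma~\ref{L-Rates}. Identify each vertex $x$ of $P$ with the point $d(u,x)/d\in[0,1]$. At these points define
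\[
\zeta_\fast(x)=\frac\Delta d\,z_\beta(x),\qquad\zeta_\slow(x)=\frac\Delta d\,z_\rho(x),
\]
and interpolate linearly between them. By \eqref{E-Lip}, these functions are $\beta$-Lipschitz and $\rho$-Lipschitz. Subpaths of $P$ are shortest paths, so between vertices of $P$ we have $\lambda_\beta=\frac d\Delta\lambda_\fast$ and $\lambda_\rho=\frac d\Delta\lambda_\slow$.

Lemma~\ref{L-Two} gives points $x\le\tau\le y$ and types $X,Y$. Let $\gamma,\gamma'\in\{\beta,\rho\}$ be the corresponding rates. At least one of the types is $\fast$, and $r_\beta\le r_\rho$, so $r_\gamma+r_{\gamma'}\le r_\beta+r_\rho$.

Round each of $x,\tau,y$ down to a vertex of $P$. This preserves their order and moves each point by at most $w/d$. The functions $\lambda_\fast$ and $\lambda_\slow$ are $8$-Lipschitz in each argument, and each sum in Lemma~\ref{L-Two} has four arguments. So each sum is now at most $1+32w/d$. Multiplying by $d/\Delta$ and using $d+32w\le\Delta$, the three vertices satisfy
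\begin{equation}\label{E-Budget}
\lambda_\gamma(x\to u)+\lambda_{\gamma'}(y\to v)\le1,\qquad
\lambda_\gamma(x\to\tau)+\lambda_{\gamma'}(y\to\tau)\le1 .
\end{equation}
None of the choices made so far depends on the random variables.

Fix one repetition, and let $c=p_\gamma(x)$ and $c'=p_{\gamma'}(y)$. Apply Lemma~\ref{L-Rank} to the four losses in \eqref{E-Budget}, and Lemma~\ref{L-Radius} to $x$ and to $y$. All six conclusions hold with probability at least $1-\frac4{10}-\frac2{20}=\frac12$. Hence they all hold in some repetition with probability at least $1-2^{-R}$.

In such a repetition, the positions of $c$ at $u$ and of $c'$ at $v$ have product at most $3600D\le K$, by \eqref{E-Budget}. The same is true of the positions of $c$ and $c'$ at $\tau$. In particular, each of the four positions is at most $K$, so these centers belong to the respective bunches. Thus $H(c,c')\le d(c,\tau)+d(\tau,c')$, and the query examines $(c,c')$. Since $u,x,\tau,y,v$ lie in this order on $P$, the triangle inequality gives
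\begin{align*}
\hat d_\Delta(u,v)&\le d(u,c)+d(c,\tau)+d(\tau,c')+d(c',v)\\
&\le d+2d(x,c)+2d(y,c')\le\bigl(1+2(r_\beta+r_\rho)\bigr)\Delta\le\alpha_k\Delta .\qedhere
\end{align*}
\end{proof}

\subsection{Weighted graphs}\label{S-Weighted}
\Reminder{T-Weighted}{\TWeighted}

We treat a general set $S$ of centers, with $D=s^{1/k}$ in place of $n^{1/k}$. To avoid any dependence on the ratio between edge weights, we use the standard contraction of light edges (as in~\cite{KS97}).

\subsubsection{Storage.}
Let $\mu(u,v)$ be the smallest possible weight of the heaviest edge on a path from $u$ to $v$. Then $\mu(u,v)\le d(u,v)\le n\mu(u,v)$. We store the merge tree of Kruskal's algorithm, with jump pointers. It is built in $\Ot(m)$ time. In $O(\log n)$ time it returns $\mu(u,v)$, or the component of a given vertex in the subgraph of edges lighter than a given threshold.

The \emph{scales} are the integer powers of $1+1/k$. For a scale $\Delta$, we obtain $G_\Delta$ from $G$ in three steps:
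\begin{enumerate}
\item Contract all edges lighter than $\Delta/n^2$.
\item Delete loops and edges heavier than $\Delta$, and then delete isolated vertices.
\item Subdivide every remaining edge into $64k$ equal parts.
\end{enumerate}
The weights of $G_\Delta$ lie in $(0,w]$ for $w=\Delta/(64k)$. Its centers are the images of the vertices of $S$, so there are at most $s$ of them. For every non-empty $G_\Delta$ we store the structure of Section~\ref{S-Single}, with the same values of $s$, $k$ and $D$.

\begin{lemma}\label{L-W-Cost}
The construction time and the space are $\Ot(mD)$.
\end{lemma}
\begin{proof}
An edge of weight $\omega$ survives only at scales in $[\omega,n^2\omega]$, and there are $O(k\log n)$ of these. So the graphs $G_\Delta$ have total size $\Ot(m)$, and the merge tree lets us build them in $\Ot(m)$ time. Now apply Lemma~\ref{L-Cost} to each of them.
\end{proof}

\subsubsection{Query algorithm.}
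Given $u\in S$ and $v\in V$, compute $\mu=\mu(u,v)$, and return $0$ if $\mu=0$. Otherwise, consider the scales $\Delta\in[\mu,4n\mu]$ for which the images $u_\Delta,v_\Delta$ of $u,v$ are present in $G_\Delta$. Return the smallest of the values $\hat d_\Delta(u_\Delta,v_\Delta)+\Delta/n$. There are $O(k\log n)$ such scales, so the query takes $\Ot(D)$ time.

\begin{lemma}\label{L-W-Stretch}
Always $\hat d(u,v)\ge d(u,v)$. With high probability, $\hat d(u,v)\le(\frac{20}{19}k+O(\sqrt k))\,d(u,v)$ for all $u\in S$ and $v\in V$.
\end{lemma}
\begin{proof}
Let $d=d(u,v)$, which we may assume is positive. A shortest path in $G_\Delta$ visits each contracted component at most once. It therefore extends to a path in $G$ by adding fewer than $n$ edges, each lighter than $\Delta/n^2$. So every value considered by the query is at least $d$.

For the upper bound, take the scale with $(1+1/k)d\le\Delta<(1+1/k)^2d$. Then $\mu\le\Delta\le4n\mu$, so $\Delta/n^2\le\mu$ and the images of $u$ and $v$ are distinct. No edge of a shortest path from $u$ to $v$ is heavier than $\Delta$. Hence both images are present in $G_\Delta$, and their distance is positive and at most
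\[
d\le\Delta-\frac\Delta{k+1}\le\Delta-\frac{\Delta}{2k}=\Delta-32w .
\]
By Lemma~\ref{L-Stretch}, with probability at least $1-2^{-R}$,
\[
\hat d(u,v)\le(\alpha_k+1)\Delta\le(\alpha_k+1)(1+1/k)^2d=\left(\tfrac{20}{19}k+O(\sqrt k)\right)d .
\]
A union bound over the at most $n^2$ pairs completes the proof.
\end{proof}

Lemmas~\ref{L-W-Cost} and~\ref{L-W-Stretch}, with $S=V$, prove Theorem~\ref{T-Weighted}.

\subsection{Unweighted graphs}\label{S-Unweighted}
\Reminder{T-Unweighted}{\TUnweighted}

\begin{proof}
We build the structure of Section~\ref{S-Single} on $G$ itself, with $S=V$ and $w=1$, for each of the $O(k\log n)$ scales in $[1,2(n+32)]$. A query returns $0$ if $u=v$, and otherwise the smallest estimate over all scales. No edge is subdivided, so Lemma~\ref{L-Cost} gives the stated construction time, space and query time. For $u\ne v$, apply Lemma~\ref{L-Stretch} to the scale with $d(u,v)+32\le\Delta<(1+1/k)(d(u,v)+32)$. With high probability, every pair satisfies $\hat d(u,v)\le\alpha_k(1+1/k)(d(u,v)+32)$, which is the claimed bound.
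\end{proof}

\section{Applications for $n$-PSP}\label{S-Apps}
\Reminder{T-Pairs}{\TPairs}

\begin{proof}
Build the oracle of Section~\ref{S-Weighted} with $S$ as its set of centers. By Lemma~\ref{L-W-Cost} this takes $\Ot(ms^{1/k})$ time. Query each pair with its endpoint in $S$ first, in $\Ot(ts^{1/k})$ total time. Lemma~\ref{L-W-Stretch} bounds the stretch. For $n$-PSP take $S=V$ and $t=O(n)$, and note that $n\le m+1$.
\end{proof}

\end{document}
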